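\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Factors of composite twisted unknots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a composite knot obtained from the trivial knot by a single twist can have a hyperbolic factor of arbitrarily large tunnel number.
Moreover, every non-trivial $(1,1)$-knot occurs as a factor together with a knot of arbitrarily large tunnel number.
In these examples a decomposing sphere meets the twisting circle twice.
We describe all twistings with this property, and show that one of the two factors is then always a $(1,1)$-knot.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ and $c$ be disjoint trivial knots in $S^3$.
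The result of $1/n$-surgery on $c$ is again $S^3$, and $U$ becomes a knot $K$ there.
We call $K$ a \textit{twisted unknot} and $c$ the \textit{twisting circle}.
The core $c^*$ of the attached solid torus is a trivial knot disjoint from $K$.
A \textit{decomposing sphere} for $K$ is a sphere which meets $K$ transversely in two points and has a knotted arc on each side.
An arc properly embedded in a $3$-manifold is \textit{trivial} if it is parallel into the boundary.
A knot is a \textit{$(1,1)$-knot} if some Heegaard torus of $S^3$ cuts it into two trivial arcs.
Torus knots and two-bridge knots are $(1,1)$-knots.
We write $t(K)$ for the tunnel number of $K$, so that the exterior $E(K)$ has Heegaard genus $t(K)+1$.
A $(1,1)$-knot has tunnel number at most one.
We are interested in the knots which occur as factors of composite twisted unknots.

A crossing change on the trivial knot never gives a composite knot \cite{S}, but a general twisting can.
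Examples were given by Motegi and Shibuya \cite{MS}, Teragaito \cite{T1}, Goodman-Strauss \cite{GS}, and Hayashi and Motegi \cite{HM}.
A typical one is the sum $T(2,3)\#T(2,5)$ of torus knots.
After earlier bounds of Motegi \cite{M} and Teragaito \cite{T2}, it was proved in \cite{GS,HM} that $n=\pm1$ whenever $K$ is composite.
Less is known about the factors.
Teragaito conjectured that there are at most two prime factors, and Ait Nouh \cite{A} excluded the sums $T(2,p)\#T(2,q)\#T(2,r)$ with $p,q,r\ge3$.
Goodman-Strauss \cite{GS} proposed a conjectural characterization of all composite twisted unknots.

In all the earlier examples known to us, both factors are $(1,1)$-knots.
We show that this fails in general, and that no bound on the tunnel numbers of the factors can hold.

\begin{theorem}\label{thm:hyp}
For every $N$, there are infinitely many hyperbolic knots $K$ with $t(K)\ge N$ such that $T(2,3)\#K$ is a twisted unknot.
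\end{theorem}

If satellite knots are allowed, then the trefoil can be replaced by any $(1,1)$-knot.

\begin{theorem}\label{thm:any}
For every non-trivial $(1,1)$-knot $K_1$ and every $N$, there is a knot $K_2$ with $t(K_2)\ge N$ such that $K_1\#K_2$ is a twisted unknot.
\end{theorem}

Thus any description of composite twisted unknots which gives both factors a genus one, one-bridge presentation is incomplete.

All of these examples have a decomposing sphere which meets $c^*$ in two points, a situation studied in \cite{T2}.
To describe it, let $S^3=V_1\cup_\Sigma V_2$ be a Heegaard splitting of genus one.
We say that $U\cup c$ is in \textit{torus position} if
\begin{itemize}
\item the trivial knot $U$ meets $\Sigma$ transversely in two points, and
\item $c$ is a simple closed curve on $\Sigma-U$ whose algebraic intersection number with a meridian of each $V_i$ is $\pm1$.
\end{itemize}
We put $\alpha_i=U\cap V_i$.
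The arcs $\alpha_i$ are not required to be trivial.

\begin{theorem}\label{thm:two}
Let $K$ be a composite knot obtained from $U$ by twisting along $c$.
Suppose that a decomposing sphere for $K$ meets $c^*$ transversely in at most two points.
Then $U\cup c$ is in torus position with respect to a Heegaard torus for which $\alpha_1$ is trivial, and the sphere is the one described in Lemma \ref{lem:sum} below.
In particular, one of the two factors determined by the sphere is a $(1,1)$-knot.
\end{theorem}

By Theorem \ref{thm:any}, every non-trivial $(1,1)$-knot occurs in Theorem \ref{thm:two}, and the conclusion cannot be extended to the other factor.
We do not settle Teragaito's conjecture.
Nor do we know whether the hypothesis of Theorem \ref{thm:two} always holds.

The idea of placing the twisting circle on a torus which carries a one-bridge presentation is not ours.
As we recall it, it underlies the examples of \cite{GS}, and Theorem \ref{thm:two} may be familiar to experts.
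The point of this paper is to let the second arc $\alpha_2$ be non-trivial while keeping control of both factors.

The paper is organized as follows.
Section \ref{sec:pre} explains how a torus position gives a connected sum, and states the results that we quote.
In Section \ref{sec:two}, we recover a torus position from a sphere meeting $c^*$ twice.
In Section \ref{sec:rat}, we build a torus position from any rational tangle replacement on $U$ which keeps the pairing of the endpoints.
Section \ref{sec:any} deals with a prescribed $(1,1)$-knot.
The theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

The \textit{knot type} of an arc properly embedded in an oriented ball is that of the knot obtained by joining its endpoints with an arc on the boundary sphere.
For a simple closed curve $c$ on the boundary of a $3$-manifold $V$, let $V[c]$ be the result of attaching a $2$-handle along $c$.

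Suppose that $U\cup c$ is in torus position.
Then $c$ is a $(1,\pm1)$-curve on $\Sigma$.
Hence it is a trivial knot, and the framing induced by $\Sigma$ is $\pm1$.
Since $c$ is a longitude of $V_i$, the manifold $V_i[c]$ is a ball.
Let $K_i$ be the knot type of $\alpha_i$ in $V_i[c]$.

\begin{lemma}\label{lem:sum}
Surgery on $c$ with the framing induced by $\Sigma$ turns $U$ into $K_1\#K_2$.
The summing sphere meets $c^*$ in two points.
If $\alpha_1$ is trivial in $V_1$, then $K_1$ is a $(1,1)$-knot.
\end{lemma}

\begin{proof}
The two curves of $\Sigma\cap\partial N(c)$ bound meridian disks of the attached solid torus.
These disks cap off the annulus $\Sigma-\operatorname{int}N(c)$ to a sphere, which meets $c^*$ twice.
They also cut the attached solid torus into two $2$-handles, one on each side.
Thus the sphere divides the new pair into $(V_1[c],\alpha_1)$ and $(V_2[c],\alpha_2)$.

To form $K_1$, glue to $V_1[c]$ a ball containing a trivial arc $\alpha'$.
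This ball and the $2$-handle form a solid torus $W$.
Since $\Sigma-c$ is connected, $\alpha'$ is parallel to an arc on $\Sigma-c$, and so it is trivial in $W$.
If $\alpha_1$ is trivial in $V_1$, then $(V_1,\alpha_1)\cup(W,\alpha')$ shows that $K_1$ is a $(1,1)$-knot.
\end{proof}

Since $(1,1)$-knots are invertible, we need not specify string orientations in our connected sums.
We use the following known results, in which $g$ denotes the Heegaard genus.

\begin{lemma}\label{lem:known}
\begin{itemize}
\item[(1)] If $J$ is a hyperbolic knot, then for all but finitely many slopes $r$ the surgered manifold $J(r)$ is hyperbolic and $g(J(r))\ge g(E(J))-1$.
\item[(2)] A knot whose double branched cover is hyperbolic is a hyperbolic knot.
\item[(3)] If $K$ is obtained from $U$ by $\pm1$-surgery on $c$, and $\omega=\operatorname{lk}(U,c)$ is even, then the signature of $K$ has absolute value at least $\omega^2/2-2$.
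\item[(4)] Let $k$ be a knot in a solid torus which does not lie in a ball, and let $Y$ be the result of a non-trivial surgery on $k$.
Then $k$ is a closed braid, or $Y$ has a closed connected summand with finite non-zero first homology, or $Y$ is irreducible with incompressible boundary.
\item[(5)] If the JSJ decomposition of a closed orientable irreducible $3$-manifold $Y$ has $p>0$ pieces which are not Seifert fibered, then $g(Y)\ge p+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) combines Thurston's hyperbolic Dehn surgery theorem with \cite{MR,RS}.
For (2), the orbifold theorem \cite{BP} makes the covering involution an isometry.
Its fixed set is then a simple closed geodesic, whose complement is hyperbolic.
For (3), note that $K$ bounds a disk of degree $\omega$ in a punctured $\pm\mathbb{CP}^2$, and apply the Gilmer--Viro inequality \cite{Gi}.
(4) is \cite[Theorem 1.1]{Ga}, and (5) is proved in \cite{SS}.
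\end{proof}

\begin{lemma}\label{lem:cover}
The double branched cover of a knot $K$ has Heegaard genus at most $2t(K)+1$.
\end{lemma}

\begin{proof}
There is a Heegaard splitting $H\cup H'$ of $S^3$ of genus $t(K)+1$ in which $K$ is a core of $H$.
The preimage of $H$ in the double branched cover is a handlebody of genus $2t(K)+1$.
The preimage of $H'$ is an unbranched cover of $H'$ with the same connected boundary, so it is also a handlebody.
\end{proof}

\section{The case where the sphere meets $c^*$ twice}\label{sec:two}

In this section, $K$ is obtained from $U$ by $1/n$-surgery on $c$, and $\widehat P$ is a decomposing sphere for $K$ meeting $c^*$ in at most two points.
Let $B_1$ and $B_2$ be the balls bounded by $\widehat P$.

\begin{lemma}\label{lem:position}
$U\cup c$ has a torus position such that $(V_i[c],\alpha_i)\cong(B_i,K\cap B_i)$ for $i=1,2$.
\end{lemma}

\begin{proof}
If $\widehat P$ missed $c^*$, then one of the balls would be unaffected by the surgery, and $U$ would have a non-trivial factor.
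Hence $\widehat P$ meets $c^*$ twice, and $P=\widehat P\cap E(c)$ is an annulus.

By \cite{T2}, or by \cite{GS,HM}, we have $n=\pm1$.
Thus $\partial P$ consists of two longitudes of $N(c)$.
They cobound an annulus $A\subset N(c)$ whose core is $c$.
The closed surface $\Sigma=P\cup A$ lies in $S^3$ and has Euler characteristic zero, so it is a torus.
It contains $c$ and meets $U$ twice, and it induces the surgery slope on $c$.

Let $V_i$ be the side of $\Sigma$ containing $B_i\cap E(c)$.
It is obtained from $B_i\cap E(c)$ by adding half of $N(c)$ along a longitudinal annulus, which does not change the homeomorphism type.
Since $c^*$ is a trivial knot, the arc $c^*\cap B_i$ is trivial in $B_i$.
Therefore $V_i$ is a solid torus.
The curve $c$ corresponds to a meridian of this arc, so it is a longitude of $V_i$.
Attaching a $2$-handle along it restores $(B_i,K\cap B_i)$.
\end{proof}

\begin{lemma}\label{lem:trivial}
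In any torus position, $\alpha_1$ or $\alpha_2$ is trivial.
\end{lemma}

\begin{proof}
The twice-punctured torus $\Sigma\cap E(U)$ is two-sided and has non-abelian fundamental group, while $E(U)$ is a solid torus.
By the loop theorem, it has a compressing disk $D$.
We may assume that $D\subset V_1$.

If $\partial D$ is essential on $\Sigma$, then cutting $V_1$ along $D$ gives a ball $B$ containing $\alpha_1$.
Otherwise, $\partial D$ bounds a disk $D'$ on $\Sigma$, and $D\cup D'$ bounds a ball $B$ in $V_1$.
The disk $D'$ meets $U$, because $D$ is a compressing disk.
It meets $U$ an even number of times, because $D\cup D'$ is a sphere.
Hence $B$ contains $\alpha_1$ in this case as well.

In both cases $\partial B$ meets the trivial knot $U$ twice, so $\alpha_1$ is trivial in $B$.
It is then parallel to any arc on $\partial B$ joining its endpoints.
We can choose such an arc in $\partial B\cap\Sigma$.
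Thus $\alpha_1$ is trivial in $V_1$.
\end{proof}

\section{Rational replacements}\label{sec:rat}

Let $B$ be a ball which meets the trivial knot $U$ in a trivial two-string tangle $\sigma\cup\rho$, and let $B'$ be the closure of $S^3-B$.
Choose any disjoint arcs $s,r$ on $\partial B$ with $\partial s=\partial\sigma$ and $\partial r=\partial\rho$.
Put
\[
K'=(U\cap B')\cup s\cup r,\qquad L=(\sigma\cup s)\cup(\rho\cup r).
\]
Pushing $s\cup r$ into $B$ gives a rational tangle which pairs the four endpoints as $\sigma\cup\rho$ does, and every such rational tangle arises in this way.
The knot $K'$ is the result of substituting this tangle for $\sigma\cup\rho$.
The link $L$ is the union of the two rational tangles, so both of its components are trivial.
For $\varepsilon=\pm1$, let $L_\varepsilon$ be the knot obtained from $\sigma\cup s$ by $\varepsilon$-surgery on $\rho\cup r$.

\begin{proposition}\label{pro:rat}
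For $\varepsilon=\pm1$, there is a torus position with $K_1=L_\varepsilon$ and $K_2=K'$.
Hence $L_\varepsilon\#K'$ is a twisted unknot.
\end{proposition}

\begin{proof}
Let $N$ be a thin regular neighborhood of $\rho$ in $B$.
We may assume that it misses $\sigma\cup s$ and meets $r$ in two radial segments of its end disks.
Put
\[
V_1=\operatorname{cl}(B-N),\qquad V_2=B'\cup N.
\]
Both are solid tori, the first because $\rho$ is trivial in $B$.
Their common boundary $\Sigma$ meets $U$ in the two points of $\partial\sigma$.
Thus $\alpha_1=\sigma$ and $\alpha_2=(U\cap B')\cup\rho$.

Let $c$ be the union of $r\cap V_1$ and a spanning arc $a$ of the annulus $N\cap V_1$.
The core of this annulus is a meridian of $V_2$, and it meets $c$ once.
Hence $c$ is a longitude of $V_2$.
Letting $a$ wind once more around the annulus changes the framing of $c$ by one.
Choose $a$ so that the framing is $\varepsilon$.
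Then $U\cup c$ is in torus position.
Note that $s$ lies on $\Sigma-c$, so it can be used to close up $\alpha_i$ in $V_i[c]$ for both $i$.

First, consider $V_2[c]$.
Join the points of $\rho$ to those of $a$ by radii of $N$.
The resulting rectangle and the core of the $2$-handle form an embedded disk bounded by $\rho\cup r$.
Its interior misses $B'$.
Moving $\rho$ across this disk carries $\alpha_2\cup s$ to $(U\cap B')\cup r\cup s$, which lies in the ball $B'\subset V_2[c]$.
Therefore $K_2=K'$.

Next, $K_1$ is the knot $\sigma\cup s$ in the Dehn filling of $V_1$ along $c$.
This filling is $\varepsilon$-surgery on a core of $V_2$.
A core of $V_2$ is obtained from $\rho\cup r$ by pushing $r$ slightly into $B'$.
Since $r$ and $s$ are disjoint, this core and $\sigma\cup s$ form the link $L$.
Therefore $K_1=L_\varepsilon$.
The last assertion follows from Lemma \ref{lem:sum}.
\end{proof}

The \textit{distance} between two rational tangles in $B$ is the intersection number of the meridians of their double branched covers.

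\begin{corollary}\label{cor:four}
Suppose that $K'$ is obtained from the trivial knot by replacing a rational tangle with one at distance $4$.
Then the sum of $K'$ and one of the two trefoils is a twisted unknot.
\end{corollary}

\begin{proof}
Since the distance is even, the two tangles pair the endpoints in the same way.
The two-bridge link $L$ has determinant $4$, so it is the torus link $T(2,\pm4)$.
Each of its components is a closed $2$-braid with one crossing, whose axis is the other component.
A full twist of the appropriate sign turns this braid into one with three crossings.
Thus $L_\varepsilon$ is a trefoil for one choice of $\varepsilon$, and Proposition \ref{pro:rat} applies.
\end{proof}

\section{The case where one factor is prescribed}\label{sec:any}

In this section, $K_1$ is a given non-trivial $(1,1)$-knot.
We call a torus position \textit{standard} if $\alpha_1$ and $\alpha_2$ are parallel to the same arc on $\Sigma$.

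\begin{lemma}\label{lem:standard}
There is a standard torus position whose first factor is $K_1$ and whose second factor is non-trivial.
\end{lemma}

\begin{proof}
Let $(V_1,\alpha_1)\cup(W,\alpha')$ be a $(1,1)$-decomposition of $K_1$, and let $c$ bound a meridian disk of $W$ which misses $\alpha'$.
Then $c$ is a longitude of $V_1$, and $\alpha_1$ has knot type $K_1$ in $V_1[c]$.

Embed $V_1$ in $S^3$ as an unknotted solid torus, preserving orientation, so that $c$ has framing $1$.
Let $V_2$ be the complementary solid torus.
Choose an arc on $\Sigma=\partial V_1$ to which $\alpha_1$ is parallel, and push it into $V_2$ to obtain $\alpha_2$.
Then $U=\alpha_1\cup\alpha_2$ is trivial, and we have a standard torus position.

Take disjoint meridian disks $D,D'$ of $V_1$ such that $D$ misses $\alpha_1$ and $D'$ meets it once.
Let $\varphi$ be the twist along $D$ followed by the opposite twist along $D'$.
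It is a homeomorphism of the pair $(V_1,\alpha_1)$, and it acts trivially on $H_1(\Sigma)$.
Hence $U\cup\varphi^k(c)$ is also in standard torus position with first factor $K_1$, for every $k$.

The curves $\partial D$ and $\partial D'$, oriented in parallel, have linking numbers with $U$ which differ by one.
Their algebraic intersection numbers with $c$ are both $1$ or both $-1$.
It follows that
\[
\operatorname{lk}(U,\varphi^k(c))=\operatorname{lk}(U,c)\pm k.
\]
Choose $k$ so that this number is even and large.
By Lemma \ref{lem:known}(3), the twisted knot then has a signature different from that of $K_1$.
So the second factor is non-trivial.
\end{proof}

\begin{proposition}\label{pro:sat}
For every non-trivial knot $C$, there is a torus position whose first factor is $K_1$ and whose second factor is a satellite of $C$ with winding number zero.
\end{proposition}

\begin{proof}
Start from the position of Lemma \ref{lem:standard}, and call its second factor $K_0$.
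Let $R$ be the exterior of $\alpha_2$ in $V_2$.
Then $E(K_0)=R[c]$.

Because the position is standard, $U$ bounds a disk which misses a core $e$ of $V_1$.
The complement of $R$ is a regular neighborhood of a planar graph made of the trivial link $U\cup e$ and an arc joining its components.
Thus $\pi_1(R)$ is freely generated by a meridian $x$ of $U$ and a meridian $y$ of $e$.
Choose a knot $d\subset\operatorname{int}R$ which represents $[x,y]$ and forms the Borromean rings with $U\cup e$.

The group of $K_0$ is generated by $x$ and $y$ and is not abelian.
Hence $d$ is essential in $E(K_0)$, and in particular it does not lie in a ball there.
Therefore $Z=E(K_0)-\operatorname{int}N(d)$ is irreducible.
As its boundary consists of two tori, this boundary is incompressible.

Now replace $N(d)$ by $E(C)$, identifying the meridian and the preferred longitude of $d$ with the longitude and the meridian of $C$, respectively.
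Since $d$ is trivial, the ambient manifold is still $S^3$.
Each of the links $U\cup d$ and $e\cup d$ is trivial, so each of $U$ and $V_1$ lies in a ball disjoint from $N(d)$.
Hence $U$ remains a trivial knot, $V_1$ remains an unknotted solid torus, and the framing of $c$ is unchanged.
We obtain a new torus position with the same triple $(V_1,\alpha_1,c)$, so its first factor is $K_1$.

The second factor $K_2$ has exterior $Z\cup E(C)$, in which $\partial E(C)$ is incompressible.
Thus $K_2$ is a satellite of $C$.
The meridian of $C$ is a longitude of $d$, and $d$ is null-homologous in $E(K_0)$.
So the meridian of $C$ is homologous in $Z$ to a multiple of the meridian of $d$, which bounds a surface in $E(C)$.
Hence the winding number is zero.
\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
We may assume that $N\ge1$.
Choose an odd integer $m\ge2N+2$, and let $J$ be the pretzel knot $P(3,3,\dots,3)$ with $m$ columns.
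It is a prime alternating knot which is not a torus knot, so it is hyperbolic \cite{Me}.
The $\pi$-rotation about the axis of the middle column is a strong inversion of $J$.

A column with three crossings carries any two colors in $\mathbb{Z}_3$ at its top to the same two colors at its bottom.
Hence the space of Fox $3$-colorings of $J$ has dimension $m$.
A coloring is a crossed homomorphism from $\pi_1(E(J))$ to $\mathbb{Z}_3$, with meridians acting by $-1$, so it is determined by its values on any generating set.
Therefore $\pi_1(E(J))$ needs at least $m$ generators, and $g(E(J))\ge m$.

The quotient of $S^3$ by the strong inversion is $S^3$, branched over a trivial knot $U$.
An invariant neighborhood of $J$ covers a ball meeting $U$ in a rational tangle.
By the Montesinos trick \cite{Mon}, for every odd $p$ the manifold $J(p/4)$ is the double branched cover of a knot $K(p)$, which is obtained from $U$ by replacing this tangle with one at distance $4$.

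Let $|p|$ be large.
By Lemma \ref{lem:known}(1) and (2), the knot $K(p)$ is hyperbolic and $g(J(p/4))\ge m-1$.
Lemma \ref{lem:cover} gives
\[
2t(K(p))+1\ge m-1\ge 2N+1,
\]
so $t(K(p))\ge N$.
By Corollary \ref{cor:four}, the sum of $K(p)$ and a trefoil is a twisted unknot.
Taking mirror images if necessary, we may assume that this trefoil is $T(2,3)$.
Since $K(p)$ has determinant $|p|$, we obtain infinitely many knots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
We may assume that $N\ge1$.
Let $C$ be the sum of $N$ figure-eight knots, and let $K_2$ be the knot given by Proposition \ref{pro:sat}.
Then $K_1\#K_2$ is a twisted unknot by Lemma \ref{lem:sum}.

Let $Y$ be the result of $1$-surgery on $K_2$ inside the companion solid torus.
The knot $K_2$ does not lie in a ball there.
Since its winding number is zero, it is not a closed braid, and $H_1(Y)\cong\mathbb{Z}$.
By Lemma \ref{lem:known}(4), $Y$ is irreducible with incompressible boundary.
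Hence $K_2(1)=Y\cup E(C)$ is irreducible, and its JSJ decomposition contains $N$ figure-eight knot exteriors.
Dehn filling does not increase the Heegaard genus, so Lemma \ref{lem:known}(5) gives
\[
t(K_2)+1\ge g(K_2(1))\ge N+1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Lemma \ref{lem:position} gives a torus position whose summing sphere is the given one.
By Lemma \ref{lem:trivial}, we can number its sides so that $\alpha_1$ is trivial.
Then $K_1$ is a $(1,1)$-knot by Lemma \ref{lem:sum}.
\end{proof}

The knots of Theorem \ref{thm:hyp} have exactly two prime factors, in agreement with Teragaito's conjecture.
By Theorem \ref{thm:two}, if a composite twisted unknot has no non-trivial $(1,1)$ factor, then every decomposing sphere meets $c^*$ at least four times.
We do not know whether such a knot exists.

\begin{thebibliography}{99}

\bibitem{A} M. Ait Nouh, \textit{Twisting of composite torus knots}, Michigan Math. J. \textbf{66} (2017), 37--47.

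\bibitem{BP} M. Boileau and J. Porti, \textit{Geometrization of $3$-orbifolds of cyclic type}, Ast\'erisque \textbf{272} (2001).

\bibitem{Ga} D. Gabai, \textit{Surgery on knots in solid tori}, Topology \textbf{28} (1989), 1--6.

\bibitem{Gi} P. M. Gilmer, \textit{Configurations of surfaces in $4$-manifolds}, Trans. Amer. Math. Soc. \textbf{264} (1981), 353--380.

\bibitem{GS} C. Goodman-Strauss, \textit{On composite twisted unknots}, Trans. Amer. Math. Soc. \textbf{349} (1997), 4429--4463.

\bibitem{HM} C. Hayashi and K. Motegi, \textit{Only single twist on unknots can produce composite knots}, Trans. Amer. Math. Soc. \textbf{349} (1997), 4465--4479.

\bibitem{Me} W. Menasco, \textit{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984), 37--44.

\bibitem{Mon} J. M. Montesinos, \textit{Surgery on links and double branched covers of $S^3$}, in: Knots, groups, and $3$-manifolds, Ann. of Math. Studies \textbf{84}, Princeton Univ. Press, 1975, 227--259.

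\bibitem{MR} Y. Moriah and H. Rubinstein, \textit{Heegaard structures of negatively curved $3$-manifolds}, Comm. Anal. Geom. \textbf{5} (1997), 375--412.

\bibitem{M} K. Motegi, \textit{Primeness of twisted knots}, Proc. Amer. Math. Soc. \textbf{119} (1993), 979--983.

\bibitem{MS} K. Motegi and T. Shibuya, \textit{Are knots obtained from a plain pattern always prime?}, Kobe J. Math. \textbf{9} (1992), 39--42.

\bibitem{RS} Y. Rieck and E. Sedgwick, \textit{Persistence of Heegaard structures under Dehn filling}, Topology Appl. \textbf{109} (2001), 41--53.

\bibitem{S} M. Scharlemann, \textit{Unknotting number one knots are prime}, Invent. Math. \textbf{82} (1985), 37--55.

\bibitem{SS} M. Scharlemann and J. Schultens, \textit{Comparing Heegaard and JSJ structures of orientable $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{353} (2001), 557--584.

\bibitem{T1} M. Teragaito, \textit{Composite knots trivialized by twisting}, J. Knot Theory Ramifications \textbf{1} (1992), 467--470.

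\bibitem{T2} M. Teragaito, \textit{Twisting operations and composite knots}, Proc. Amer. Math. Soc. \textbf{123} (1995), 1623--1629.

\end{thebibliography}

\end{document}
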